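# A short proof of the critical orthonormal Strichartz estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong recently proved the orthonormal Strichartz estimate for $e^{it|\nabla|^\mu}$, $\mu\ne0,1$, with the critical coefficient exponent $q/2$. We give a short, elementary proof in the full range. Apart from basic measure theory and Hilbert space theory, it uses only the classical dispersive estimate on one frequency annulus. The same proof covers dimension two and the wave equation.

## 1. Introduction

Let $\mu\in\mathbb R\setminus\{0\}$. Put $n=d$ if $\mu\neq1$, and $n=d-1$ if $\mu=1$. Given exponents $q,r$, write

$$
U(t)=e^{it|\nabla|^\mu}|\nabla|^{-s},\qquad s=\frac d2-\frac dr-\frac\mu q .
$$

**Theorem.** *Suppose that $n\ge2$ and*

$$
2<q,r<\infty,\qquad \frac1r<\frac{n-1}{nq},\qquad \frac2q+\frac nr<\frac n2. \tag{1}
$$

*Then for every orthonormal system $(f_j)$ in $L^2(\mathbb R^d)$ and every $\lambda\in\ell^{q/2}$,*

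$$
\Big\|\sum_j\lambda_j|U(t)f_j|^2\Big\|_{L^{q/2}_tL^{r/2}_x(\mathbb R\times\mathbb R^d)}\le C_{d,\mu,q,r}\,\|\lambda\|_{\ell^{q/2}} . \tag{2}
$$

As usual, $U$ is first defined on functions whose Fourier transforms have compact support in $\mathbb R^d\setminus\{0\}$, and is then extended by continuity. The proof supplies this extension.

The case $d\ge3$, $\mu\ne0,1$ is exactly the main theorem of Gong [9, Theorem 1.1]. The case $d=2$, $\mu\neq0,1$ is [9, Theorem 6.1].

### Earlier work

Orthonormal Strichartz estimates originate in the work of Frank, Lewin, Lieb and Seiringer [6] and Frank and Sabin [7]. In the region (1), estimates with $\ell^\alpha$, $\alpha<q/2$, were obtained by Bez, Hong, Lee, Nakamura and Sawano [1] for $\mu=2$. Bez, Lee and Nakamura [2] treated other propagators, under additional restrictions. These papers also show that $\alpha\le q/2$ is necessary.

The critical case $\alpha=q/2$ is recent.

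- Feng, Song and Wu [5] announced it for $\mu=2$, but an interpolation step in their argument fails; see [4, 8].
- Gong [8] proved the case $q=4$ for $\mu>0$, $\mu\ne1$.
- Hadama and Toyoshima [11] proved a restricted-type endpoint estimate. For $\mu=2$ and $d\ge3$, they deduced (2) on the sharp admissible edge of the region (1).
- Feng, Lee and Lee [4, Theorem 1.5] proved (2) throughout (1) for $\mu=2$ and $d\geq3$. They combine the endpoint argument of [11], the $q=4$ argument of [8], and a separate frequency-block argument for $q>4$.
- Gong [9] proved (2) for all $\mu\ne0,1$. Further boundary cases for $\mu=2$ were then settled in [10].

The proof in [9] is the only one we know for general $\mu$. It obtains an estimate on one annulus from the Keel–Tao endpoint theorem [12], bilinear real interpolation, and complex interpolation of an analytic family in Schatten classes. It sums the annuli using a second bilinear real interpolation, an operator Jensen inequality, and the vector-valued Littlewood–Paley inequality. Dimension two requires an additional trace computation.

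### What is new

The main contribution is the proof. It uses no interpolation theorem, no Littlewood–Paley inequality, and no previously known Strichartz estimate. It treats all the exponents and dimensions at once.

The idea is to estimate the largest average of the density over a set of prescribed volume, instead of its $L^{r/2}_x$ norm. This has two effects.

1. The dual problem involves only a scalar weight $v(t)$ and indicator functions of sets of bounded volume. A single splitting of the kernel then gives the strong-type eigenvalue bound (Sections 3 and 4).
2. The contribution of frequency $2^k$ to volume $2^{-ld}$ decays geometrically in $|k-l|$. The frequencies can therefore be summed by the triangle inequality (Section 5).

The wave case $\mu=1$, $d\ge3$, comes at no extra cost and appears to be new. In this region, [4, Theorem 1.7] gives $\alpha<q/2$. We do not treat the boundary of (1).

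Several ideas are borrowed. Splitting an operator into a bounded part and a Hilbert–Schmidt part, at a variable threshold, goes back to Cwikel [3]. Splitting into near and far times in order to count eigenvalues is the method of Hadama and Toyoshima [11]. Lemma 1 below is a much simpler form of that method, and is also related to Russo's inequality [14]. The duality step is a form of the principle in [6, 7]. Sorting by volume is familiar from [12], and the inequality $q<r$ is also exploited in [5, 9]. No result of these papers is assumed.

## 2. Preliminaries

Implicit constants depend only on $d,\mu,q,r$.

**Exponents.** Put $p=q/2$ and $m=r/2$. The last two conditions in (1) say precisely that

$$
\frac pm+\frac2n<\min\Big\{p,\,1+\frac1n\Big\}.
$$

In particular $p<m$. Since $p>1$, we can fix $b$ with

$$
\max\Big\{1,\,\frac pm+\frac2n\Big\}<b<\min\Big\{p,\,1+\frac1n\Big\}.
$$

Then

$$
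a:=\frac b{b-1}>n+1,\qquad \eta:=\frac1p\Big(b-\frac2n\Big)>\frac1m . \tag{3}
$$

**Dispersion.** Fix a real $\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to $1$ on $\{1\le|\xi|\le2\}$, and let $U_0(t)=U(t)\chi(-i\nabla)$. The operator $U_0(t)U_0(t')^*$ has kernel $K(t-t',x-y)$, where

$$
K(t,x)=(2\pi)^{-d}\int e^{i(x\cdot\xi+t|\xi|^\mu)}|\xi|^{-2s}\chi(\xi)^2\,d\xi .
$$

We have

$$
\|U_0(t)\|_{L^2\to L^2}\lesssim1,\qquad |K(t,x)|\lesssim(1+|t|)^{-n/2}. \tag{4}
$$

The first bound is Plancherel's theorem. The second is the classical stationary phase estimate ([13]; see also [15, Chapter VIII]): a smooth compactly supported density on a hypersurface with at least $n$ nonzero principal curvatures at each point has Fourier transform $O((1+|\zeta|)^{-n/2})$. It applies to the graph of $|\xi|^\mu$. Indeed, the Hessian of $|\xi|^\mu$ has eigenvalues $\mu|\xi|^{\mu-2}$ ($d-1$ times) and $\mu(\mu-1)|\xi|^{\mu-2}$, so its rank is $n$.

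Plancherel's theorem also gives

$$
U_0(t)f(x)=\langle f,\varphi_{t,x}\rangle\quad\text{with}\quad\|\varphi_{t,x}\|_2^2=K(0,0). \tag{5}
$$

**Bessel families.** Call $(f_j)\subset L^2(\mathbb R^d)$ a *Bessel family* if $\sum_j|\langle f_j,g\rangle|^2\le\|g\|_2^2$ for all $g\in L^2$. Orthonormal systems are Bessel families. The image of a Bessel family under a unitary map or an orthogonal projection is again a Bessel family.

**Largest averages.** For $0\le g\in L^1(\mathbb R^d)$ and $\sigma>0$, put

$$
M_\sigma g=\frac1\sigma\sup_{|E|\le\sigma}\int_E g\,dx .
$$

By approximation, the supremum may be restricted to the countable collection of finite unions of dyadic cubes with $|E|\le\sigma$. For a function $\rho(t,x)$ we write $M_\sigma\rho(t)=M_\sigma(\rho(t,\cdot))$, which is therefore measurable in $t$.

The decreasing rearrangement of $g$ satisfies $g^*(\sigma)\le M_\sigma g$. Cutting $(0,\infty)$ at the points $2^{-ld}$ gives

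$$
\|g\|_m^m=\int_0^\infty g^*(\sigma)^m\,d\sigma\le2^d\sum_{l\in\mathbb Z}2^{-ld}(M_{2^{-ld}}\,g)^m .
$$

Since $p<m$, the $\ell^m$ norm is at most the $\ell^p$ norm. Hence

$$
\|g\|_m^p\lesssim\sum_{l\in\mathbb Z}\big(2^{-ld/m}M_{2^{-ld}}\,g\big)^p . \tag{6}
$$

## 3. An eigenvalue bound

We write $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm, which is the $L^2$ norm of the kernel.

**Lemma 1.** *Let $a>2$ and $0\le v\in L^a(\mathbb R)$. Let $G$ be a positive Hilbert–Schmidt operator on $L^2(\mathbb R\times\mathbb R^d)$ with kernel $\sqrt{v(t)v(t')}\,L_{t,t'}(x,y)$. Suppose that for $t\ne t'$ the operators $L_{t,t'}$ on $L^2(\mathbb R^d)$ satisfy*

$$
\|L_{t,t'}\|_{L^2\to L^2}\le\kappa(|t-t'|),\qquad \|L_{t,t'}\|_{\rm HS}\le h(|t-t'|),
$$

*where $\kappa,h$ are measurable and $\kappa$ is bounded. Put $\Phi(u)=2\int_0^u\kappa$. Then the eigenvalues $\beta_i$ of $G$ satisfy*

$$
\sum_i\beta_i^a\le2a(a-1)\,\|v\|_a^a\int_0^\infty h(u)^2\,\Phi(u)^{a-2}\,du .
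$$

*Proof.* Define the symmetric function

$$
w(t,t')=\max\{v(t),v(t')\}\,\Phi(|t-t'|).
$$

For $\tau>0$, write $G=G'+G''$ by restricting the kernel to $\{w\le\tau\}$ and to $\{w>\tau\}$ respectively.

Let $\psi\in L^2(\mathbb R\times\mathbb R^d)$ and $\gamma(t)=\|\psi(t,\cdot)\|_2$. By the arithmetic–geometric mean inequality and symmetry,

$$
\begin{aligned}
|\langle G'\psi,\psi\rangle|
&\le\iint_{w\le\tau}\sqrt{v(t)}\,\gamma(t)\,\sqrt{v(t')}\,\gamma(t')\,\kappa(|t-t'|)\,dt'\,dt\\
&\le\iint_{w\le\tau}\gamma(t)^2\,v(t)\,\kappa(|t-t'|)\,dt'\,dt
\;\le\;\tau\|\psi\|_2^2 .
\end{aligned}
$$

For the last step, fix $t$ with $v(t)>0$. The variable $t'$ is confined to the set where $v(t)\Phi(|t-t'|)\le\tau$. This is an interval centred at $t$, of some radius $R\le\infty$, and the integral of $v(t)\kappa(|t-t'|)$ over it is $v(t)\Phi(R)\le\tau$.

Let $\psi_i$ be orthonormal eigenfunctions of $G$ with eigenvalues $\beta_i$. Then $\beta_i=\langle G\psi_i,\psi_i\rangle\le\tau+\|G''\psi_i\|_2$, so

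$$
\sum_i(\beta_i-\tau)_+^2\le\|G''\|_{\rm HS}^2\le\iint_{w>\tau}v(t)v(t')\,h(|t-t'|)^2\,dt\,dt'.
$$

Multiply by $\tau^{a-3}$ and integrate over $\tau>0$. This gives

$$
\frac{2}{a(a-1)(a-2)}\sum_i\beta_i^a\le\frac1{a-2}\iint v(t)v(t')\,w(t,t')^{a-2}\,h(|t-t'|)^2\,dt\,dt'.
$$

Since $v(t)v(t')\,w(t,t')^{a-2}\le\big(v(t)^a+v(t')^a\big)\Phi(|t-t'|)^{a-2}$, the double integral is at most $4\|v\|_a^a\int_0^\infty h^2\Phi^{a-2}$. ∎

## 4. One frequency and one volume

**Lemma 2.** *Let $(f_j)$ be a finite Bessel family with Fourier supports in $\{1\le|\xi|\le2\}$. Let $\lambda_j\ge0$ and $\rho(t,x)=\sum_j\lambda_j|U(t)f_j(x)|^2$. Then for every $\sigma>0$,*

$$
\|M_\sigma\rho\|_{L^p(\mathbb R)}\lesssim\min\{1,\sigma^{-\eta}\}\Big(\sum_j\lambda_j^p\|f_j\|_2^2\Big)^{1/p}.
$$

*Proof.* **Step 1: reduction to the exponent $b$.** Enumerate the finite unions of dyadic cubes of measure at most $\sigma$. For each $t$, let $E_t$ be the first one with

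$$
\frac1\sigma\int_{E_t}\rho(t,x)\,dx\ge\frac12M_\sigma\rho(t).
$$

Then $\mathbf 1_{E_t}(x)$ is measurable in $(t,x)$. Noting that $U(t)f_j=U_0(t)f_j$, put

$$
A_j(t)=\frac1\sigma\int_{E_t}|U_0(t)f_j|^2\,dx,\qquad \nu_j=\lambda_j^{p/b}.
$$

By (5) and the Bessel property, $\sum_jA_j(t)\le K(0,0)$. Hölder's inequality with exponent $p/b>1$ therefore gives

$$
(M_\sigma\rho(t))^p\le\Big(2\sum_j\lambda_jA_j(t)\Big)^p\lesssim\Big(\sum_j\nu_jA_j(t)\Big)^b. \tag{7}
$$

**Step 2: duality.** Let $v\ge0$ be a bounded, compactly supported function on $\mathbb R$. Define $S:L^2(\mathbb R^d)\to L^2(\mathbb R\times\mathbb R^d)$ by

$$
Sf(t,x)=\sqrt{v(t)/\sigma}\;\mathbf 1_{E_t}(x)\,U_0(t)f(x).
$$

By (5), $S$ is Hilbert–Schmidt. Its singular value decomposition gives $\|Sf\|_2^2=\sum_i\beta_i|\langle f,e_i\rangle|^2$, where $(e_i)$ is orthonormal and the $\beta_i$ are the nonzero eigenvalues of $G=SS^*$. Thus

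$$
\int v\sum_j\nu_jA_j\,dt=\sum_{i,j}\beta_i\,\nu_j\,|\langle f_j,e_i\rangle|^2
\le\Big(\sum_i\beta_i^a\Big)^{1/a}\Big(\sum_j\nu_j^b\|f_j\|_2^2\Big)^{1/b}. \tag{8}
$$

Here we used Hölder's inequality with the weights $|\langle f_j,e_i\rangle|^2$. Their sum over $j$ is at most $1$, and their sum over $i$ is at most $\|f_j\|_2^2$.

**Step 3: the eigenvalues.** The operator $G$ has the form required in Lemma 1, with

$$
L_{t,t'}(x,y)=\sigma^{-1}\,\mathbf 1_{E_t}(x)\,K(t-t',x-y)\,\mathbf 1_{E_{t'}}(y).
$$

By (4) and $|E_t|,|E_{t'}|\le\sigma$,

$$
\|L_{t,t'}\|_{L^2\to L^2}\lesssim\sigma^{-1},\qquad 
\|L_{t,t'}\|_{L^2\to L^2}\le\|L_{t,t'}\|_{\rm HS}\lesssim(1+|t-t'|)^{-n/2}.
$$

So, with $T=\max\{1,\sigma^{2/n}\}$, we may take

$$
\kappa(u)=C(T+u)^{-n/2},\qquad h(u)=Cu^{-n/2}.
$$

Since $n\ge2$, we have $\kappa(u)\le CT^{1-n/2}(T+u)^{-1}$, and hence $\Phi(u)\lesssim T^{1-n/2}\log(1+u/T)$. Lemma 1 and the substitution $u=Ty$ give

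$$
\sum_i\beta_i^a\lesssim\|v\|_a^a\;T^{\,a-1-na/2}\int_0^\infty y^{-n}\big(\log(1+y)\big)^{a-2}\,dy .
$$

The integral converges at infinity because $n\geq2$, and at zero because $a>n+1$. Therefore $\|\beta\|_{\ell^a}\lesssim T^{1/b-n/2}\|v\|_a$.

Insert this in (8) and take the supremum over $v$ with $\|v\|_a\le1$. We obtain

$$
\int\Big(\sum_j\nu_jA_j\Big)^b dt\lesssim T^{1-nb/2}\sum_j\nu_j^b\|f_j\|_2^2=\min\{1,\sigma^{-p\eta}\}\sum_j\lambda_j^p\|f_j\|_2^2 .
$$

Together with (7), this proves the lemma. ∎

## 5. Proof of the Theorem

First let $(f_j)$ be a finite Bessel family whose Fourier transforms have compact support in $\mathbb R^d\setminus\{0\}$, and let $\lambda_j\ge0$. Let $\Pi_k$ be the orthogonal projection onto the frequencies $2^k\le|\xi|<2^{k+1}$. Put

$$
\rho=\sum_j\lambda_j|U(t)f_j|^2,\qquad \rho_k=\sum_j\lambda_j|U(t)\Pi_kf_j|^2,\qquad c_k=\Big(\sum_j\lambda_j^p\|\Pi_kf_j\|_2^2\Big)^{1/p}.
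$$

**Rescaling.** Fix $k$. The functions $2^{-kd/2}(\Pi_kf_j)(2^{-k}x)$ form a Bessel family to which Lemma 2 applies, and their norms are $\|\Pi_kf_j\|_2$. If $\tilde\rho$ is their density, then

$$
\rho_k(t,x)=2^{k(d-2s)}\tilde\rho(2^{k\mu}t,2^kx),\qquad d-2s=\frac dm+\frac\mu p .
$$

So for $l\in\mathbb Z$ and $z=2^{(k-l)d}$,

$$
2^{-ld/m}\|M_{2^{-ld}}\,\rho_k\|_p=z^{1/m}\|M_z\tilde\rho\|_p\lesssim\min\{z^{1/m},z^{1/m-\eta}\}\,c_k\le2^{-2\varepsilon|k-l|}c_k, \tag{9}
$$

where $2\varepsilon=d\min\{1/m,\ \eta-1/m\}$. By (3), $\varepsilon>0$.

**Summation.** For every measurable set $E$, the triangle inequality in $L^2(E;\ell^2)$ gives $(\int_E\rho\,dx)^{1/2}\le\sum_k(\int_E\rho_k\,dx)^{1/2}$. Hence

$$
(M_\sigma\rho(t))^{1/2}\le\sum_k(M_\sigma\rho_k(t))^{1/2}.
$$

Taking $L^{2p}_t$ norms and using (9), we get

$$
\big(2^{-ld/m}\|M_{2^{-ld}}\,\rho\|_p\big)^{1/2}\lesssim\sum_k2^{-\varepsilon|k-l|}c_k^{1/2}.
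$$

Convolution with the summable sequence $2^{-\varepsilon|k|}$ is bounded on $\ell^{2p}(\mathbb Z)$. Applying (6) at each time and integrating in $t$, we conclude that

$$
\|\rho\|_{L^p_tL^m_x}^p\lesssim\sum_l\big(2^{-ld/m}\|M_{2^{-ld}}\,\rho\|_p\big)^p\lesssim\sum_kc_k^p=\sum_j\lambda_j^p\|f_j\|_2^2 . \tag{10}
$$

**General data.** Applied to a single normalised function, (10) gives $\|Uf\|_{L^q_tL^r_x}\lesssim\|f\|_2$ on a dense subspace. So $U$ extends uniquely to a bounded map $L^2\to L^q_tL^r_x$.

Given an orthonormal system $(f_j)_{j\geq1}$ and $\lambda\in\ell^p$, apply (10) to the Bessel family $\big(\sum_{|k|\le N}\Pi_kf_j\big)_{j\le J}$ with coefficients $|\lambda_j|$. Let $N\to\infty$, using the continuity of $U$. Then let $J\to\infty$, using monotone convergence. Since $\big|\sum_j\lambda_j|Uf_j|^2\big|\le\sum_j|\lambda_j||Uf_j|^2$, this proves (2). ∎

**Remark.** The right side of (6) also controls the Lorentz quantity

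$$
\|g\|_{L^{m,p}}^p=\int_0^\infty\big(\sigma^{1/m}g^*(\sigma)\big)^p\,\frac{d\sigma}\sigma .
$$

The same proof, with Fatou's lemma in the limiting step, therefore gives (2) with $L^{r/2}_x$ replaced by the smaller space $L^{r/2,\,q/2}_x$.
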